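# Newton–Okounkov polytopes of Richardson varieties arising from cluster structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujita and Oya attached to each seed of a unipotent cell a Newton–Okounkov polytope and a toric degeneration of the corresponding Schubert variety. We extend their theorem to all Richardson varieties in flag varieties of symmetrizable Kac–Moody groups. As a consequence, every Richardson variety, projected Richardson variety and brick variety degenerates to an irreducible normal toric variety. For the seeds given by reduced words, we describe the polytopes by a stable form of the string parametrization.

## 1. Introduction

When the value semigroup behind a Newton–Okounkov body is finitely generated, it yields a flat degeneration of the variety to a toric variety [And]. For Schubert varieties, Caldero [Cal] obtained such degenerations from string polytopes, which Kaveh [Kav] later interpreted as Newton–Okounkov bodies. Fujita–Oya [FO] embedded these polytopes in a family indexed by the seeds of a cluster algebra, and showed that each member is a rational polytope giving a toric degeneration. Cho–Kim–Kim–Park [CKKP] carried this over to Schubert varieties in partial flag varieties. For Richardson varieties and their projections, the existing results are of two kinds:

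1. degenerations to *unions* of toric varieties, due to Morier-Genoud [Mor], Fujita [Fuj] and, for positroid varieties, Chang–Enugandla–Hlavinka [CEH];
2. degenerations to irreducible toric varieties for special families, such as those of Bonala–Clarke–Mohammadi [BCM] and Rietsch–Williams [RW] in type $A$.

The aim of this paper is to prove the theorem of Fujita–Oya for every Richardson variety and every seed. Toric varieties are always irreducible below.

Let $G$ be a symmetrizable Kac–Moody group over $\mathbb C$, with Weyl group $W$ and set of dominant integral weights $P_+$. For $u\le w$ in $W$, the Richardson variety $X^u_w$ lies in the Schubert variety $X(w)$. The product decomposition of Kazhdan–Lusztig gives a rational retraction $\pi\colon X(w)\dashrightarrow X^u_w$. Each seed $\mathbf s$ of the unipotent cell $U_w^-\subset X(w)$ defines a valuation $\nu_{\mathbf s}$ on $\mathbb C(X(w))$, as in [FO]. We study the Newton–Okounkov body
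$$\Delta_{\mathbf s}(u,w;\lambda):=\Delta(X^u_w,\mathcal L_\lambda,\nu_{\mathbf s}\circ\pi^*,p_{u\lambda})\subset\mathbb R^{\ell(w)},$$
where $p_{u\lambda}$ is the extremal section of $\mathcal L_\lambda$ attached to $u$.

**Theorem A** (Theorem 5.2, Corollary 5.3 and Proposition 5.4). *Let $u\le w$, $\lambda\in P_+$, and let $\mathbf s$ be any seed for $U_w^-$.*

1. *The body $\Delta_{\mathbf s}(u,w;\lambda)$ is a rational convex polytope, independent of the order used to define $\nu_{\mathbf s}$. Its value semigroup is finitely generated and saturated. As $\lambda$ varies, these polytopes are the fibers of one rational convex polyhedral cone.*
2. *Its lattice points parametrize the dual canonical basis of $H^0(X_w^u,\mathcal L_\lambda)$.*
3. *A mutation of $\mathbf s$ changes the polytope either by the tropicalized cluster mutation or by a unimodular transformation.*

Let $\Pi^u_w(\lambda)$ be the image of $X^u_w$ in $\mathbb P(V(\lambda))$. It is a projected Richardson variety in the sense of [KLS], and it is $X^u_w$ itself when $\mathcal L_\lambda$ is ample on $X^u_w$.

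**Theorem B** (Theorem 5.5). *For all $u\le w$, $\lambda\in P_+$ and $\mathbf s$, the variety $\Pi^u_w(\lambda)$ has a flat degeneration to the normal toric variety of $\Delta_{\mathbf s}(u,w;\lambda)$. Under it, each $\Pi^{u'}_{w'}(\lambda)$ with $u\le u'\le w'\le w$ degenerates to a reduced union of torus orbit closures.*

For $G$ of finite type, the case $u=e$ of Theorems A and B recovers [FO, Proposition A and Theorem C], and the case $(u,w)=(e,w_0)$ recovers the semi-toric degenerations of [Fuj]. The next result extends [FO, Theorem B (2)].

**Theorem C** (Theorem 6.1). *For the seed $\mathbf s_{\mathbf i}$ of a reduced word $\mathbf i$ for $w$, the polytope $\Delta_{\mathbf s_{\mathbf i}}(u,w;\lambda)$ is unimodularly equivalent to a polytope in $\mathbb R_{\ge0}^{\ell(w)-\ell(u)}$. The lattice point of a crystal element $b$ is obtained from the string parametrization of $b\otimes b_{Nu\rho}$, $N\gg0$, by deleting the positions of the leftmost reduced subword for $u$.*

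**Corollary D** (Theorems 5.5 and 7.1). *Every Richardson variety, every positroid variety and every brick variety has a flat degeneration to a normal projective toric variety.*

To our knowledge, Corollary D is new already in type $A$. The main step is Theorem 4.4: up to an extremal section, $\pi^*$ sends the basis element indexed by $b$ to the one indexed by $b\otimes b_{Nu\rho}$. This reduces the problem to piecewise-linear geometry, and convexity then forces polyhedrality, as in [FO].

We add some comments on related work. Leclerc [Lec] described open Richardson varieties by unipotent invariants, and Bao–Ye [BY] used the Kazhdan–Lusztig decomposition to construct their upper cluster structures. Bases compatible with Richardson and positroid varieties are studied in [BL, Lam, Ye]. The new content of Theorem A (2) is the parametrization, rather than the existence of such a basis. Theta functions give general constructions of polytopes for compactified cluster varieties [GHKK, BCMN, CMMM]. Together with the cluster structures of [CGGLSS, GLS, BY], they may offer another route to toric degenerations. We do not use them. Our seeds are those of $U_w^-$, and we do not compare them with the seeds of the open Richardson variety.

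Sections 2 and 3 collect what we need on Newton–Okounkov bodies, crystal bases and cluster structures. Section 4 constructs invariant lifts of basis elements. Theorems A and B are proved in Section 5, and Theorem C in Section 6. Section 7 treats brick varieties. Two computations are postponed to Appendix A.

## 2. Newton–Okounkov bodies

### 2.1. Valuations, cones and degenerations

Fix a total order on $\mathbb Z^m$ compatible with addition. The *lowest term valuation* $\nu$ sends a nonzero polynomial in $z_1,\dots,z_m$ to its smallest exponent. Both $\nu$ and the lowest coefficient extend multiplicatively to $F^\times$, where $F=\mathbb C(z_1,\dots,z_m)$. Elements with distinct values are linearly independent, and
$$|\nu(V\setminus\{0\})|=\dim V\quad\text{for every finite-dimensional subspace }V\subset F.\tag{2.1}$$

Let $X$ be a projective variety with $\mathbb C(X)\subset F$; we allow $m>\dim X$. For a globally generated line bundle $\mathcal L$ and a nonzero section $\tau$, the *value semigroup* is
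$$\{(k,\nu(\sigma/\tau^k))\mid k\ge0,\ 0\ne\sigma\in H^0(X,\mathcal L^{\otimes k})\}.$$
The *Newton–Okounkov body* $\Delta(X,\mathcal L,\nu,\tau)$ is the slice at $k=1$ of the closed cone that it spans.

Write $[a]_+=\max\{a,0\}$. A function is *tropical* if it is built from integral linear forms by finitely many operations $+$, $-$ and $\max$. A map is tropical if its components are. A subset of a lattice is *conical* if it is defined by finitely many conditions $f=0$ or $f\ge0$ with $f$ tropical. Such a set consists of the lattice points in a finite union of rational convex polyhedral cones, and its preimage under a tropical map is again conical.

**Lemma 2.1.** *Let $L$ be a lattice, let $\Sigma\subset L\times\mathbb Z$ be conical, and put $\Gamma=\{x\in L\mid (x,N)\in\Sigma\text{ for all }N\gg0\}$. If $\Gamma$ is a submonoid of $L$, then $\Gamma=C\cap L$ for a rational convex polyhedral cone $C$.*

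*Proof.* Let $\Sigma$ be the set of lattice points in $C_1\cup\dots\cup C_r$, where the $C_j$ are rational convex polyhedral cones. Let $C\subset L_{\mathbb R}$ be the union of the projections of those $C_j$ that contain $(0,1)$.

If $x\in\Gamma$, then some $C_j$ contains $(x,N)$ for infinitely many $N>0$. Being closed, it contains $(0,1)$, so $x\in C$. Conversely, if $C_j$ contains $(0,1)$ and $(x,t)$, then it contains $(x,N)$ for all $N\ge t$. Thus $\Gamma=C\cap L$.

Since $\Gamma$ is a monoid, the sum of two rational points of $C$ lies in $C$. Rational points are dense in the closed set $C$, so $C$ is convex. It is therefore generated by the generators of its finitely many pieces. ∎

For a graded subspace $E=\bigoplus_k E_kT^k\subset F[T]$, put $\Gamma(E)=\{(k,\nu(f))\mid 0\ne f\in E_k\}$. The next lemma is the construction of [Cal, And], with ideals carried along.

**Lemma 2.2.** *Let $A\subset F[T]$ be a graded subalgebra with $A_0=\mathbb C$ and $\dim A_k<\infty$. Assume that $\Gamma(A)$ is finitely generated, and let $I_1,\dots,I_r$ be homogeneous ideals. Then there is a flat degeneration over $\mathbb A^1$ of $\operatorname{Proj}A$ to $\operatorname{Proj}\mathbb C[\Gamma(A)]$, under which each $\operatorname{Proj}A/I_j$ degenerates to the subscheme defined by the ideal $\mathbb C[\Gamma(I_j)]$.*

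*Proof.* Choose homogeneous $f_1,\dots,f_n$ with lowest coefficient $1$ whose values generate $\Gamma(A)$. By repeatedly subtracting lowest terms, any nonzero $f\in A_k$ is a combination of monomials in the $f_i$ of degree $k$ and value at least $\nu(f)$. We obtain surjections from $\mathbb C[Z_1,\dots,Z_n]$ onto $A$ and onto $\mathbb C[\Gamma(A)]$.

Put $I_0=0$, and let $J_j$ and $J_j^0$ be the preimages of $I_j$ and $\mathbb C[\Gamma(I_j)]$. The ideal $J^0_j$ has finitely many generators $h$, each of which is a monomial with value in $\Gamma(I_j)$ or a difference of two monomials with equal degree and value. In both cases $h+h'\in J_j$ for some combination $h'$ of monomials of the same degree and larger value.

The finitely many differences of values occurring here are positive, so their convex hull misses $0$. Choose an integral linear form $\xi$ positive on all of them, and give $Z_i$ the weight $\xi(\nu(f_i))$. The ideal of lowest weight forms of $J_j$ contains $J_j^0$. By (2.1) the two have the same Hilbert function, so they are equal. The Gröbner degenerations for this weight [Eis, Theorem 15.17] are the required families. ∎

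### 2.2. Richardson varieties

We follow [Kum1]. Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with linearly independent simple roots $\alpha_i$, simple coroots $h_i$ ($i\in I$), and Cartan integers $\mathsf c_{ij}=\langle\alpha_j,h_i\rangle$. Fix a weight lattice $P$ containing the $\alpha_i$ and fundamental weights $\varpi_i$, and put $\rho=\sum_i\varpi_i$.

Let $G$ be the minimal Kac–Moody group and $B$ its standard Borel subgroup. Let $U$ and $U^-$ be generated by the positive and the negative real root subgroups. We write $x_i(t)=\exp(te_i)$, $y_i(t)=\exp(tf_i)$ and $\bar s_i=x_i(-1)y_i(1)x_i(-1)$, and define $\bar u$ for $u\in W$ by a reduced word.

For $\lambda\in P_+$, let $V(\lambda)$ be the irreducible module with highest weight vector $v_\lambda$, and $V(\lambda)^*$ its restricted dual. We view $\sigma\in V(\lambda)^*$ as the function $g\mapsto\langle\sigma,gv_\lambda\rangle$, and so as a section of $\mathcal L_\lambda$ on $G/B$. Products of such functions satisfy $V(\lambda)^*V(\mu)^*=V(\lambda+\mu)^*$. Let $p_{u\lambda}$ be the weight vector dual to $\bar uv_\lambda$. Then $p_{u\lambda}p_{u\mu}=p_{u(\lambda+\mu)}$, and $p_{u\lambda}=1$ on $U^-\bar u$.

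From now on, fix $u\le w$ and a reduced word $\mathbf i=(i_1,\dots,i_m)$ for $w$. Put
$$X(w)=\overline{B\bar wB/B},\qquad X^u_w=X(w)\cap\overline{U^-\bar uB/B}.$$
The Richardson variety $X^u_w$ is irreducible and projective of dimension $\ell(w)-\ell(u)$; see [Kum2]. Let $R_\lambda$ be the image of $V(\lambda)^*$ in $H^0(X^u_w,\mathcal L_\lambda)$. It generates $\mathcal L_\lambda$, and it embeds $X^u_w$ when $\lambda$ is regular. The homogeneous coordinate ring of $\Pi^u_w(\lambda)$ is $\bigoplus_{k\ge0}R_{k\lambda}$.

Let $O\subset X(w)$ be the open set where $p_{u\rho}\neq0$, and put
$$S=O\cap X^u_w=X(w)\cap U^-\bar uB/B,\qquad U(u)=U\cap\bar uU^-\bar u^{-1}.$$
If $(j_1,\dots,j_r)$ is a reduced word for $u$, then $U(u)$ is generated by the root subgroups for $s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$, $1\le k\le r$. Each $p_{u\lambda}$ is left $U(u)$-invariant and has no zeros on $O$.

**Proposition 2.3** ([KL, Lemma A.4]; see also [Kum1, Section 7.3] and [BY, Section 3.1]). *The action map $U(u)\times S\to O$ is an isomorphism.*

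Let $\pi\colon O\to S$ be the second projection. It gives an embedding $\pi^*\colon\mathbb C(X^u_w)\hookrightarrow\mathbb C(X(w))$.

## 3. Crystal bases and cluster structures

### 3.1. Crystal bases and dual canonical bases

Let $\mathcal B(\lambda)$ be the crystal of $V(\lambda)$, and $b_{u\lambda}$ its unique element of weight $u\lambda$. We write $\tilde e_i^{\max}b=\tilde e_i^{\varepsilon_i(b)}b$, and similarly $\tilde f_i^{\max}b$. Tensor products follow Kashiwara's rule:
$$\begin{aligned}
\varphi_i(b_1\otimes b_2)&=\max\{\varphi_i(b_2),\ \varphi_i(b_1)+\langle\operatorname{wt}b_2,h_i\rangle\},\\
\tilde f_i^{\,n}(b_1\otimes b_2)&=\tilde f_i^{\,r}b_1\otimes\tilde f_i^{\,n-r}b_2,\qquad r=\min\{n,[\varphi_i(b_1)-\varepsilon_i(b_2)]_+\},\\
\tilde e_i^{\max}(b_1\otimes b_2)&=\tilde e_i^{\max}b_1\otimes\tilde e_i^{\,[\varepsilon_i(b_2)-\varphi_i(b_1)]_+}b_2.
\end{aligned}\tag{3.1}$$
We identify $\mathcal B(\lambda+\mu)$ with the component of $b_\lambda\otimes b_\mu$ in $\mathcal B(\lambda)\otimes\mathcal B(\mu)$.

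Let $\{G(b)\}$ be the lower global basis of the quantized module $V_q(\lambda)$, and put $v_{u\lambda}=G(b_{u\lambda})$. The *dual canonical basis* $\{\sigma_b\}\subset V(\lambda)^*$ is dual to the specialization of $\{G(b)\}$ at $q=1$. In particular, $\sigma_{b_{u\lambda}}=p_{u\lambda}$. We use the following results of Kashiwara.

**(K1)** [Kas1] The $G(b)$ are bar-invariant, and form a basis of both the $\mathbb Q[q^{\pm1}]$-form and the crystal lattice $L(\lambda)$. Hence a bar-invariant vector lying in both is determined by its class modulo $qL(\lambda)$.

**(K2)** [Kas1] For the coproduct with $f_i\mapsto f_i\otimes1+t_i\otimes f_i$, the embedding $\iota\colon V_q(\lambda+\mu)\to V_q(\lambda)\otimes V_q(\mu)$ respects these forms and lattices. It induces the above inclusion of crystals, and $\iota(v_{u(\lambda+\mu)})=v_{u\lambda}\otimes v_{u\mu}$.

**(K3)** [Kas3, Section 3.2] The section $\sigma_b$ is nonzero on $X(w)$ exactly when $b$ lies in the finite set $\mathcal B_w(\lambda)=\{\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_m}^{a_m}b_\lambda\mid a_k\ge0\}\setminus\{0\}$. Such $b$ satisfy $\tilde e_{i_m}^{\max}\cdots\tilde e_{i_1}^{\max}b=b_\lambda$.

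**(K4)** [Kas3, Section 4] The space $U_q^-(\mathfrak g)v_{u\lambda}$ is spanned by the $G(b)$ with $b$ in a subset $\mathcal B^u(\lambda)\subset\mathcal B(\lambda)$. In particular, $\sigma_b$ vanishes on $U^-\bar u$ for $b\notin\mathcal B^u(\lambda)$.

**(K5)** [Kas2, Lemma 5.1.1] As polynomials in $t$,
$$\sigma_b(y_i(t)g)=t^{\varepsilon_i(b)}\sigma_{\tilde e_i^{\max}b}(g)+\cdots,\qquad \sigma_b(x_i(t)g)=t^{\varphi_i(b)}\sigma_{\tilde f_i^{\max}b}(g)+\cdots,$$
where the dots are terms of lower degree.

**(K6)** [Kas5] For $n\ge1$ there is a map $S_n\colon\mathcal B(\lambda)\to\mathcal B(n\lambda)$ with $S_nb_\lambda=b_{n\lambda}$ and $S_n\tilde f_i=\tilde f_i^{\,n}S_n$. It multiplies $\operatorname{wt}$, $\varepsilon_i$ and $\varphi_i$ by $n$.

The *string parametrization* [Lit] is the injection
$$\Phi_{\mathbf i}\colon\mathcal B_w(\lambda)\to\mathbb Z_{\ge 0}^m,\qquad \Phi_{\mathbf i}(b)_k=\varepsilon_{i_k}(\tilde e^{\max}_{i_{k-1}}\cdots\tilde e^{\max}_{i_1}b).$$
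The birational map $(t_1,\dots,t_m)\mapsto y_{i_1}(t_1)\cdots y_{i_m}(t_m)B$ identifies $\mathbb C(X(w))$ with $\mathbb C(t_1,\dots,t_m)$. Let $\nu_{\mathbf i}$ select the lexicographically largest exponent, comparing $t_1$ first. This is the lowest term valuation for the opposite order. Applying (K5) $m$ times, and then (K3), gives Kaveh's formula [Kav]
$$\nu_{\mathbf i}(\sigma_b/p_\lambda)=\Phi_{\mathbf i}(b)\qquad(b\in\mathcal B_w(\lambda)).\tag{3.2}$$

### 3.2. Valuations arising from unipotent cells

The unipotent cell $U_w^-=U^-\cap B\bar wB$ is open in $X(w)$. Let $k^+$ be the next position after $k$ carrying the letter $i_k$, or $m+1$ if there is none. The index $k$ is unfrozen if $k^+\le m$. The seed $\mathbf s_{\mathbf i}$ has cluster variables $D_k=p_{s_{i_1}\cdots s_{i_k}\varpi_{i_k}}/p_{\varpi_{i_k}}$ for $1\le k\le m$. Its exchange matrix has one row $\eta_k=(\eta_{kl})_l$ for each unfrozen $k$:
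$$\eta_{kl}=\begin{cases}1& l=k^+,\\ -1& k=l^+,\\ \mathsf c_{i_li_k}& k<l<k^+<l^+,\\ -\mathsf c_{i_li_k}& l<k<l^+<k^+,\\ 0&\text{otherwise.}\end{cases}$$

A *seed for $U_w^-$* is a seed $\mathbf s=((A_l)_l,\eta)$ mutation equivalent to $\mathbf s_{\mathbf i}$. Its exchange matrix has full rank. Put $\widehat X_k=A^{\eta_k}$. Following [FO, Section 3], let $\nu_{\mathbf s}$ be the lowest term valuation in $A_1,\dots,A_m$ for an order in which every $\eta_k$ is positive. The tropicalized mutation is
$$\mu_k^T(\mathbf c)=L_k\mathbf c+[c_k]_+\eta_k,\tag{3.3}$$
where $(L_k\mathbf c)_k=-c_k$ and $(L_k\mathbf c)_l=c_l+[-\eta_{kl}]_+c_k$ for $l\ne k$. It is a tropical bijection with tropical inverse.

**Theorem 3.1** ([KK], [Qin, Theorem 9.5.1]; see [FO, Theorem 5.6 and Appendix C]). *Let $b\in\mathcal B_w(\lambda)$. For every seed $\mathbf s$, the function $\sigma_b/p_\lambda$ is a Laurent monomial $A^{g_{\mathbf s}(b)}$ times a polynomial in the $\widehat X_k$ with nonzero constant term. Moreover, $g_{\mu_k(\mathbf s)}(b)=\mu_k^T(g_{\mathbf s}(b))$.*

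The formulation in [FO] is for finite type. Qin's theorem, and the comparison of unipotent cells with unipotent subgroups in [KO], are established for symmetrizable Kac–Moody algebras.

It follows that $\nu_{\mathbf s}(\sigma_b/p_\lambda)=g_{\mathbf s}(b)$ for every admissible order. The next statement is the counterpart of [FO, Theorem 6.5] for $\nu_{\mathbf i}$. We prove it in Appendix A.

**Proposition 3.2.** *There is a unitriangular integer matrix $M_{\mathbf i}$ with $g_{\mathbf s_{\mathbf i}}(b)M_{\mathbf i}=\Phi_{\mathbf i}(b)$ for all $\lambda\in P_+$ and $b\in\mathcal B_w(\lambda)$.*

**Definition 3.3.** A lowest term valuation $\nu$ on $\mathbb C(X(w))$ is *adapted* if there is a tropical bijection $\phi$ of $\mathbb Z^m$, with tropical inverse, such that $\nu(\sigma_b/p_\lambda)=\phi(\Phi_{\mathbf i}(b))$ for all $\lambda\in P_+$ and $b\in\mathcal B_w(\lambda)$.

By (3.2), $\nu_{\mathbf i}$ is adapted. By Theorem 3.1 and Proposition 3.2, so is every $\nu_{\mathbf s}$. Corollary D needs only $\nu_{\mathbf i}$, and so does not depend on Theorem 3.1.

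## 4. Invariant lifts of the dual canonical basis

Put
$$\mathcal B^u_w(\lambda)=\{b\in\mathcal B(\lambda)\mid\sigma_b|_{X^u_w}\ne0\}.$$
This set is contained in $\mathcal B^u(\lambda)\cap\mathcal B_w(\lambda)$. The inclusion can be strict, as it is for $G=SL_3$, $u=s_2$, $w=s_2s_1$ and $\lambda=\varpi_1$. For $b$ in a tensor product of highest weight crystals, we write
$$b[N]=b\otimes b_{Nu\rho},\qquad\text{where } b_{Nu\rho}\in\mathcal B(N\rho).$$
The first lemma is a variant of Kashiwara's results on extremal vectors [Kas4, Section 8.2].

**Lemma 4.1.** *Let $\lambda,\mu\in P_+$ and $b\in\mathcal B(\lambda)$. Then $b\in\mathcal B^u(\lambda)$ if and only if $b\otimes b_{u\mu}\in\mathcal B^u(\lambda+\mu)$. In that case $\sigma_{b\otimes b_{u\mu}}=\sigma_b$ on $U^-\bar u$.*

*Proof.* Let $p$ be the functional on $V_q(\mu)$ taking the coefficient of $v_{u\mu}$. Let $\psi$ be the restriction of $(\mathrm{id}\otimes p)\circ\iota$ to $U_q^-(\mathfrak g)v_{u(\lambda+\mu)}$.

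For $x\in U_q^-(\mathfrak g)$, the vector $x(v_{u\lambda}\otimes v_{u\mu})$ equals $xv_{u\lambda}\otimes v_{u\mu}$ plus terms whose second factor has weight lower than $u\mu$. So (K2) gives
$$\psi(xv_{u(\lambda+\mu)})=xv_{u\lambda}.$$
Thus $\psi$ has image $U_q^-(\mathfrak g)v_{u\lambda}$ and commutes with the bar involutions. It also respects the $\mathbb Q[q^{\pm1}]$-forms and the crystal lattices.

By (K1) and (K2), for $b_1\otimes b_2\in\mathcal B^u(\lambda+\mu)$ the vector $\psi(G(b_1\otimes b_2))$ is $G(b_1)$ if $b_2=b_{u\mu}$, and is $0$ otherwise. With (K4), this proves the equivalence. It also shows that, for $b\in\mathcal B^u(\lambda)$, the coefficient of $G(b)$ in $xv_{u\lambda}$ equals that of $G(b\otimes b_{u\mu})$ in $xv_{u(\lambda+\mu)}$.

Now take $x$ to be a monomial in the $f_i$ and put $q=1$. Each element of $U^-$ acts on the two extremal vectors as one and the same linear combination of such monomials. The last assertion follows. ∎

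For a word $\mathbf j=(j_1,\dots,j_r)$, put $u_0=u$ and $u_k=\min\{u_{k-1},s_{j_k}u_{k-1}\}$. Define
$$K(\mathbf j,u)=\{k\mid u_k<u_{k-1}\}.$$

**Lemma 4.2.** *Let $b$ lie in a tensor product of highest weight crystals. For all $N\gg0$,*
$$\varphi_{j_k}\bigl(\tilde e^{\max}_{j_{k-1}}\cdots\tilde e^{\max}_{j_1}(b[N])\bigr)=0\qquad(k\in K(\mathbf j,u)).$$

*Proof.* We use induction on $r$, for all $u$ and $b$ at once. Put $j=j_1$.

If $s_ju>u$, then $1\notin K(\mathbf j,u)$ and $\varepsilon_j(b_{Nu\rho})=0$. By (3.1), $\tilde e_j^{\max}(b[N])=(\tilde e_j^{\max}b)[N]$, and the induction hypothesis applies.

If $s_ju<u$, then $\langle u\rho,h_j\rangle\le-1$ and $\varphi_j(b_{Nu\rho})=0$. Put $n=\varphi_j(b)$. By (3.1), $\varphi_j(b[n])=0$. For $N\ge n$, the embedding $\mathcal B(N\rho)\subset\mathcal B(n\rho)\otimes\mathcal B((N-n)\rho)$ identifies $b[N]$ with $b[n]\otimes b_{(N-n)u\rho}$. Both factors have $\varphi_j=0$. Hence $\varphi_j(b[N])=0$, and
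$$\tilde e_j^{\max}(b[N])=\tilde e_j^{\max}(b[n])\otimes b_{(N-n)s_ju\rho}.$$
The first factor does not depend on $N$. Apply the induction hypothesis to it and to $s_ju$. ∎

**Lemma 4.3.** *Let $b\in\mathcal B(\lambda)$ and $N\gg0$. If $b[N]\in\mathcal B(\lambda+N\rho)$, then $\sigma_{b[N]}$ is left $U(u)$-invariant.*

*Proof.* Suppose first that $\varphi_j(b')=0$ for some $b'\in\mathcal B(\mu)$. By (K5), $\sigma_{b'}$ is invariant under all $x_j(t)$. It is therefore a highest weight vector of an irreducible submodule of $V(\mu)^*$ for the $j$-th copy of $SL_2$. Both $g\mapsto\sigma_{b'}(\bar s_jg)$ and the leading coefficient of $\sigma_{b'}(y_j(t)g)$ are lowest weight vectors of this submodule. So $\sigma_{b'}(\bar s_jg)$ is a nonzero multiple of $\sigma_{\tilde e_j^{\max}b'}(g)$.

Let $\mathbf j=(j_1,\dots,j_r)$ be a reduced word for $u$, so that $K(\mathbf j,u)=\{1,\dots,r\}$. Put $b_k=\tilde e^{\max}_{j_k}\cdots\tilde e^{\max}_{j_1}(b[N])$. Lemma 4.2 and the first paragraph show inductively that $\sigma_{b[N]}(\bar s_{j_1}\cdots\bar s_{j_{k-1}}g)$ is a nonzero multiple of $\sigma_{b_{k-1}}(g)$, and that the latter is $x_{j_k}(t)$-invariant. Hence $\sigma_{b[N]}$ is invariant under the root subgroup for $s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$ for each $k$. These subgroups generate $U(u)$. ∎

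**Theorem 4.4.** *Let $b\in\mathcal B(\lambda)$. For all $N\gg0$, we have $b\in\mathcal B^u_w(\lambda)$ if and only if $b[N]\in\mathcal B_w(\lambda+N\rho)$. In that case*
$$\pi^*\left(\frac{\sigma_b}{p_{u\lambda}}\right)=\frac{\sigma_{b[N]}}{p_{u(\lambda+N\rho)}}\quad\text{in }\mathbb C(X(w)).$$

*Proof.* Put $\mu=\lambda+N\rho$. If $b\in\mathcal B^u_w(\lambda)$, then $\sigma_b$ is nonzero on the dense subset $S$, so $b\in\mathcal B^u(\lambda)$ by (K4). By Lemma 4.1, $b[N]$ lies in $\mathcal B(\mu)$ and $\sigma_{b[N]}$ is nonzero on $S$. So $b[N]\in\mathcal B_w(\mu)$ by (K3).

Conversely, let $b[N]\in\mathcal B_w(\mu)$, with $N$ large enough for Lemma 4.3. Then $f=\sigma_{b[N]}/p_{u\mu}$ is a nonzero $U(u)$-invariant regular function on $O$. By Proposition 2.3, $f=\pi^*(f|_S)$, and so $f|_S\ne0$. Thus $b[N]\in\mathcal B^u(\mu)$ by (K4). Lemma 4.1 gives $f|_S=\sigma_b/p_{u\lambda}$. This proves both that $b\in\mathcal B^u_w(\lambda)$ and the formula. ∎

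## 5. Newton–Okounkov polytopes of Richardson varieties

### 5.1. Polyhedrality and saturation

Let $\Sigma\subset P_+\times\mathbb Z^m\times\mathbb Z_{\ge0}$ be the set of triples $(\lambda,\Phi_{\mathbf i}(b[N]),N)$ such that $b\in\mathcal B(\lambda)$ and $b[N]\in\mathcal B_w(\lambda+N\rho)$.

**Proposition 5.1.** *The set $\Sigma$ is conical.*

The proof, which gives defining equations, is in Appendix A.

Let $\nu$ be an adapted valuation, with $\phi$ as in Definition 3.3. The map $\gamma(\mu)=\nu(p_{u\mu}/p_\mu)$ is additive on $P_+$, so it extends to a homomorphism $\gamma\colon P\to\mathbb Z^m$. Put $\nu^u=\nu\circ\pi^*$. For $b\in\mathcal B^u_w(\lambda)$ we abbreviate $\nu^u(\sigma_b/p_{u\lambda})$ to $\nu^u(b)$. Theorem 4.4 gives
$$\nu^u(b)=\phi(\Phi_{\mathbf i}(b[N]))-\gamma(\lambda+N\rho)\qquad(N\gg0).\tag{5.1}$$

**Theorem 5.2.** *Let $\nu$ be adapted.*

1. *The map $\nu^u\colon\mathcal B^u_w(\lambda)\to\mathbb Z^m$ is injective.*
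2. *The set $\Gamma=\{(\lambda,\nu^u(b))\mid\lambda\in P_+,\ b\in\mathcal B^u_w(\lambda)\}$ consists of all lattice points of a rational convex polyhedral cone $C_\nu\subset P_{\mathbb R}\times\mathbb R^m$.*
3. *The $\sigma_b$ with $b\in\mathcal B^u_w(\lambda)$ form a basis of $H^0(X^u_w,\mathcal L_\lambda)$.*

*Proof.* Part (1) follows from (5.1), because $\phi$ and $\Phi_{\mathbf i}$ are injective. Consequently these $\sigma_b$ form a basis of $R_\lambda$. By (2.1),
$$\Gamma=\{(\lambda,\nu^u(\sigma/p_{u\lambda}))\mid \lambda\in P_+,\ 0\ne\sigma\in R_\lambda\}.$$
Since $R_\lambda R_\mu\subset R_{\lambda+\mu}$, the set $\Gamma$ is a monoid.

(2) By Proposition 5.1, the set
$$\Sigma'=\{(\lambda,\mathbf c,N)\mid(\lambda,\ \phi^{-1}(\mathbf c+\gamma(\lambda+N\rho)),\ N)\in\Sigma\}$$
is conical. By Lemma 2.1, it suffices to show that $(\lambda,\mathbf c)\in\Gamma$ exactly when $(\lambda,\mathbf c,N)\in\Sigma'$ for all $N\gg0$. Theorem 4.4 and (5.1) give the forward implication.

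For the converse, each large $N$ provides $b_N\in\mathcal B(\lambda)$ with
$$b_N[N]\in\mathcal B_w(\lambda+N\rho),\qquad \mathbf c=\phi(\Phi_{\mathbf i}(b_N[N]))-\gamma(\lambda+N\rho).$$
By (3.1) and (K3), $b_N$ lies in the finite set $\mathcal B_w(\lambda)$. So one element $b$ equals $b_N$ for infinitely many $N$. Theorem 4.4 shows that $b\in\mathcal B^u_w(\lambda)$, and (5.1) shows that $\mathbf c=\nu^u(b)$.

(3) Put $R=\bigoplus_\mu R_\mu$. Let $0\ne\sigma\in H^0(X^u_w,\mathcal L_\lambda)$ and $\mathbf c=\nu^u(\sigma/p_{u\lambda})$. The function $\sigma/p_{u\lambda}$ is regular on $S$, which is the affine chart $p_{u\rho}\ne0$ for the embedding given by $R_\rho$. Hence $p_{u\rho}^N\sigma\in R$ for some $N$.

Since $R_\lambda$ generates $\mathcal L_\lambda$, the section ring of $\mathcal L_\lambda$ is a finite module over $\bigoplus_kR_{k\lambda}$. So $\sigma$ satisfies a monic equation over $R$, say of degree $n$. It follows that $p_{u\rho}^{Nn}\sigma^k\in R$ for all $k\ge0$. Therefore $(Nn\rho+k\lambda,k\mathbf c)\in C_\nu$ for all $k$. Dividing by $k$ and passing to the limit gives $(\lambda,\mathbf c)\in C_\nu$, so $(\lambda,\mathbf c)\in\Gamma$ by (2).

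Thus $H^0(X^u_w,\mathcal L_\lambda)$ has the same values as its subspace $R_\lambda$. They are equal by (2.1). ∎

**Corollary 5.3.** *For adapted $\nu$, the Newton–Okounkov body $\Delta=\Delta(X^u_w,\mathcal L_\lambda,\nu^u,p_{u\lambda})$ equals $\{\mathbf c\mid(\lambda,\mathbf c)\in C_\nu\}$. It is a rational convex polytope, and $\nu^u$ maps $\mathcal B^u_w(k\lambda)$ bijectively onto $k\Delta\cap\mathbb Z^m$ for all $k\geq 0$. The value semigroup is finitely generated and saturated. For $\nu=\nu_{\mathbf s}$, these objects do not depend on the chosen order.*

*Proof.* By Theorem 5.2, the value semigroup consists of the lattice points of the rational convex polyhedral cone $\{(k,\mathbf c)\mid k\ge0,\ (k\lambda,\mathbf c)\in C_\nu\}$. It is finitely generated by Gordan's lemma. The slice at $k=0$ is $\{0\}$ because $R_0=\mathbb C$, so the slice at $k=1$ is bounded. For $\nu_{\mathbf s}$, formula (5.1) reads
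$$\nu^u_{\mathbf s}(b)=g_{\mathbf s}(b[N])-g_{\mathbf s}(b_{u(\lambda+N\rho)}),\tag{5.2}$$
which does not involve the order. ∎

### 5.2. Mutations

**Proposition 5.4.** *Let $\mathbf s'=\mu_k(\mathbf s)$, and let $\delta$ be the $k$-th entry of $g_{\mathbf s}(b_{u\rho})$. Then $\Delta_{\mathbf s'}(u,w;\lambda)$ is the image of $\Delta_{\mathbf s}(u,w;\lambda)$ under*
$$\mathbf c\mapsto\begin{cases}\mu_k^T(\mathbf c)&\delta=0,\\ L_k\mathbf c+c_k\eta_k&\delta>0,\\ L_k\mathbf c&\delta<0.\end{cases}$$
*The last two maps are unimodular.*

*Proof.* Let $\gamma_k(\mu)$ be the $k$-th entry of $g_{\mathbf s}(b_{u\mu})$, so that $\delta=\gamma_k(\rho)$. Put $\mathbf c=\nu^u_{\mathbf s}(b)$. By (5.2), (3.3) and Theorem 3.1,
$$\nu^u_{\mathbf s'}(b)=L_k\mathbf c+\bigl([c_k+\gamma_k(\lambda)+N\delta]_+-[\gamma_k(\lambda)+N\delta]_+\bigr)\eta_k\qquad(N\gg0).$$
This is the stated formula when $\delta\ne0$.

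For $\delta=0$ we must show that $\gamma_k(\lambda)=0$. Both $g_{\mathbf s}(b_{u\mu})$ and $g_{\mathbf s'}(b_{u\mu})$ are additive in $\mu\in P_+$. As $\eta_k\ne0$, formula (3.3) shows that $[\gamma_k(\mu)]_+$ is additive too. Hence $\gamma_k$ does not take values of opposite signs on $P_+$. For large $n$, both $\lambda$ and $n\rho-\lambda$ are dominant, and their values under $\gamma_k$ sum to $n\delta=0$. So $\gamma_k(\lambda)=0$.

The three maps are continuous and positively homogeneous. Applying the formula to all multiples of $\lambda$ therefore proves the assertion for the polytopes. The two linear maps are integral involutions. ∎

### 5.3. Toric degenerations

**Theorem 5.5.** *Let $\nu$ be adapted, $\lambda\in P_+$, and $\Delta$ as in Corollary 5.3. There is a flat degeneration of $\Pi^u_w(\lambda)$ to the normal toric variety of $\Delta$. Under it, each $\Pi^{u'}_{w'}(\lambda)$ with $u\le u'\le w'\le w$ degenerates to a reduced union of torus orbit closures. If $\mathcal L_\lambda$ is ample on $X^u_w$, then $\Pi^u_w(\lambda)\cong X^u_w$.*

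*Proof.* Embed $A=\bigoplus_kR_{k\lambda}$ in $\mathbb C(X(w))[T]$ by $\sigma\mapsto\pi^*(\sigma/p_{u\lambda}^k)T^k$. By Theorem 5.2 (3), $A$ is the section ring of $\mathcal L_\lambda$, which gives the last assertion. By Corollary 5.3, $\Gamma(A)$ is the set of lattice points in the cone over $\Delta$. Apply Lemma 2.2 to $A$ and the ideals of the finitely many $\Pi^{u'}_{w'}(\lambda)$. This gives the first assertion.

Let $I'$ be one of these ideals, and put $\Gamma'=\Gamma(A)\setminus\Gamma(I')$. Theorem 5.2 for $(u',w')$ shows that $I'$ is spanned by the $\sigma_b$ with $b\in\mathcal B^u_w(k\lambda)\setminus\mathcal B^{u'}_{w'}(k\lambda)$. Thus
$$\Gamma'=\{(k,\nu^u(b))\mid k\ge 0,\ b\in\mathcal B^{u'}_{w'}(k\lambda)\}.$$

We claim that $n\Gamma'\subset\Gamma'$ for $n\ge1$. By (K6) and (3.1), $S_n(b_1\otimes b_2)=S_nb_1\otimes S_nb_2$ on the highest component of a tensor product. So $S_n(b[N])=(S_nb)[nN]$ for $b\in\mathcal B^u_w(k\lambda)$. Also, $S_n$ preserves Demazure crystals, and $\Phi_{\mathbf i}S_n=n\Phi_{\mathbf i}$. Theorem 4.4 and (5.1) now give
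$$S_n\mathcal B^u_w(k\lambda)\subset\mathcal B^u_w(nk\lambda),\qquad \nu^u(S_nb)=n\,\nu^u(b).$$
The inclusion holds equally for $(u',w')$, and the claim follows.

Let $x\in\Gamma'$, and let $y\in\Gamma(A)$ lie in the smallest face of the cone containing $x$. Then $nx-y\in\Gamma(A)$ for large $n$. Since $\Gamma(I')$ is a semigroup ideal and $nx\in\Gamma'$, we get $y\in\Gamma'$. So $\Gamma'$ is the set of lattice points in a union of faces, and $\mathbb C[\Gamma(I')]$ is the intersection of the prime ideals of those faces. ∎

Positroid varieties are the varieties $\Pi^u_w(\varpi_k)$ for $G=SL_n$; see [KLS]. Theorem 5.5 therefore applies to all of them.

## 6. Relation with string polytopes

Put $K=K(\mathbf i,u)$. The lifting property of the Bruhat order gives $u_k\le s_{i_{k+1}}\cdots s_{i_m}$ for all $k$. Hence $u_m=e$ and $|K|=\ell(u)$, and $K$ is the set of positions of the leftmost reduced subword for $u$. Let $d=\ell(w)-\ell(u)$, and let $\operatorname{pr}\colon\mathbb R^m\to\mathbb R^d$ forget the coordinates in $K$. Put
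$$H_k(\mu,\mathbf a)=\Bigl\langle\mu-\sum_{l>k}a_l\alpha_{i_l},\ h_{i_k}\Bigr\rangle,\qquad Q=\{\mathbf c\in\mathbb Z^m\mid c_k=H_k(0,\mathbf c)\text{ for }k\in K\}.$$
The equations defining $Q$ are unitriangular, so $\operatorname{pr}$ maps $Q$ isomorphically onto $\mathbb Z^d$.

**Theorem 6.1.** *The polytope $\Delta_{\mathbf s_{\mathbf i}}(u,w;\lambda)M_{\mathbf i}$ lies in $Q_{\mathbb R}$. Hence $\Delta_{\mathbf s_{\mathbf i}}(u,w;\lambda)$ is unimodularly equivalent to*
$$\Delta^u_{\mathbf i}(\lambda):=\operatorname{pr}\bigl(\Delta_{\mathbf s_{\mathbf i}}(u,w;\lambda)M_{\mathbf i}\bigr)\subset\mathbb R^d_{\ge0}.$$
*For $b\in\mathcal B^u_w(\lambda)$, the vector $\operatorname{pr}\Phi_{\mathbf i}(b[N])$ is independent of $N\gg0$. These vectors give a bijection $\mathcal B^u_w(\lambda)\to\Delta^u_{\mathbf i}(\lambda)\cap\mathbb Z^d$.*

*Proof.* Let $N\gg0$ and $\mu=\lambda+N\rho$. By (5.2) and Proposition 3.2,
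$$\nu^u_{\mathbf s_{\mathbf i}}(b)M_{\mathbf i}=\Phi_{\mathbf i}(b[N])-\Phi_{\mathbf i}(b_{u\mu}).\tag{6.1}$$
For $b'\in\mathcal B_w(\mu)$ with $\Phi_{\mathbf i}(b')=\mathbf a$, we have
$$\varphi_{i_k}(\tilde e^{\max}_{i_{k-1}}\cdots\tilde e^{\max}_{i_1}b')=H_k(\mu,\mathbf a)-a_k.$$
If $k\in K$, this vanishes for $b'=b[N]$ by Lemma 4.2. It also vanishes for $b'=b_{u\mu}$, because $\tilde e^{\max}_{i_k}b_{u_{k-1}\mu}=b_{u_k\mu}$ for every $k$. So the difference (6.1) lies in $Q$.

The same recursion shows that $\Phi_{\mathbf i}(b_{u\mu})$ is supported on $K$. Hence the projection of (6.1) is $\operatorname{pr}\Phi_{\mathbf i}(b[N])$. The theorem follows by applying this to all multiples of $\lambda$ and using Corollary 5.3. ∎

For $u=e$ we have $\Phi_{\mathbf i}(b[N])=\Phi_{\mathbf i}(b)$, so $\Delta^e_{\mathbf i}(\lambda)$ is the string polytope.

**Example 6.2.** Let $G=SL_3$, $\mathbf i=(1,2,1)$, $u=s_1$, and $\lambda=\lambda_1\varpi_1+\lambda_2\varpi_2$ regular. In the variables $t_k$, the Plücker coordinates are
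$$(p_1,p_2,p_3)=(1,\ t_1+t_3,\ t_2t_3),\qquad(p_{12},p_{13},p_{23})=(1,\ t_2,\ t_1t_2).$$
The Richardson variety is $\{p_1=0\}$. In the string polytope of $G/B$ it corresponds to two faces, a parallelogram and a triangle, so the degeneration of [Mor] is reducible.

The functions $p_2,p_3,p_{12},p_{23}$ are $U(u)$-invariant, but $p_{13}$ is not. The relation $p_2p_{13}=p_1p_{23}+p_3p_{12}$ gives $\pi^*(p_{13}/p_{12})=p_3/p_2$. Here $K=\{1\}$. The invariants $p_3/p_2$ and $p_{23}/p_{12}$ have $\nu_{\mathbf i}$-values $(-1,1,1)$ and $(1,1,0)$. We obtain the single trapezoid
$$\Delta^{s_1}_{\mathbf i}(\lambda)=\{(a_2,a_3)\mid 0\le a_3\le a_2\le\lambda_1+\lambda_2,\ a_2-a_3\le\lambda_2\}.$$

## 7. Brick varieties

Let $G_j$ be generated by the $x_j(t)$ and $y_j(t)$. Take any word $\mathbf j=(j_1,\dots,j_r)$, and let $u$ be the product of a subword. For $g_k\in G_{j_k}$, write $g_{\le k}=g_1\cdots g_k$. Let $Z^u_{\mathbf j}\subset(G/B)^r$ be the closure of the set of tuples $(g_{\le1}B,\dots,g_{\le r}B)$ with $g_{\le r}\in U^-\bar uB$. For $u=e$ this is the Bott–Samelson variety. When $u$ is the Demazure product of $\mathbf j$, it is Escobar's brick variety [Esc].

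**Theorem 7.1.** *The variety $Z^u_{\mathbf j}$ has a flat degeneration to a normal projective toric variety.*

The proof enlarges the Dynkin diagram, an idea taken from the thickening of Bao–He [BH]. It uses Kac–Moody groups even when $G$ has finite type.

*Proof.* Choose positive integers $d_i$ with $(d_i\mathsf c_{ij})$ symmetric. Add pairwise nonadjacent vertices $\infty_1,\dots,\infty_r$, with $\mathsf c_{i\infty_k}=-1$ and $\mathsf c_{\infty_ki}=-2d_i$ for $i\in I$. The new Cartan matrix is symmetrizable. We mark the associated objects by a tilde, and put $\Lambda=\sum_k\varpi_{\infty_k}$.

*Step 1: the word $\mathbf i=(j_1,\infty_1,\dots,j_r,\infty_r)$ is reduced.* Apply its reflections to $\Lambda$, starting from the right. Just before $s_{\infty_k}$, the weight is $\mu=\Lambda-\sum n_i\alpha_i$ with $n_{\infty_k}=0$ and, by induction, all $n_i\ge0$. Then
$$n:=\langle\mu,h_{\infty_k}\rangle\ge1+2n_{j_k},\qquad\langle s_{\infty_k}\mu,h_{j_k}\rangle\ge n-2n_{j_k}>0.$$
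Every reflection lowers the weight, so $\mathbf i$ is reduced. Its product $w$ satisfies $u\le w$.

*Step 2: a dense subset of $X^u_w$.* Consider the elements
$$x=g_1y_{\infty_1}(z_1)\cdots g_ry_{\infty_r}(z_r),\qquad g_k\in G_{j_k},\ z_k\in\mathbb C.$$
The points $x\widetilde B$ are dense in $X(w)$. They form a $U$-stable set, since $UG_j\subset G_jU$ and $U$ commutes with each $y_{\infty_k}(z)$. By Proposition 2.3, those lying in $S$ are dense in $X^u_w$. Since $x\in\widetilde U^-g_{\le r}$, the point $x\widetilde B$ lies in $S$ exactly when $g_{\le r}\in U^-\bar uB$.

*Step 3: the coordinate ring.* Let $V_n\subset V(n\Lambda)$ be the sum of the weight spaces of weights $n\Lambda-\beta$ such that each $\alpha_{\infty_k}$ has coefficient $n$ in $\beta$. The $V_n$-component of $xv_{n\Lambda}$ is
$$\frac{(z_1\cdots z_r)^n}{(n!)^r}\operatorname{Ad}(g_{\le1})(f^n_{\infty_1})\cdots\operatorname{Ad}(g_{\le r})(f^n_{\infty_r})\,v_{n\Lambda}.\tag{7.1}$$
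Let $\mathfrak u$ be the sum of the negative root spaces of $\widetilde{\mathfrak g}$ that do not belong to $\mathfrak g$. Let $\mathfrak u_k\subset\mathfrak u$ be the part involving no new vertex other than $\infty_k$. Under $[\mathfrak g,\mathfrak g]$, the vector $f_{\infty_k}^n$ generates an integrable highest weight module in $U(\mathfrak u_k)$, hence a copy of $V(n\rho)$. Multiplication of these copies embeds $V(n\rho)^{\otimes r}$ in $U(\mathfrak u)$, by the Poincaré–Birkhoff–Witt theorem.

Moreover, $V(n\Lambda)$ is the quotient of the generalized Verma module $U(\mathfrak u)$ by the submodule generated by the singular vectors $f^{n+1}_{\infty_k}$. This submodule is zero in the weights of $V_n$. So $V(n\rho)^{\otimes r}$ embeds in $V_n$. By (7.1) and Step 2, the images of the $V_n^*$ in $\bigoplus_nR_{n\Lambda}$ form an algebra $A$ isomorphic to the homogeneous coordinate ring of $Z^u_{\mathbf j}\subset\mathbb P(V(\rho)^{\otimes r})$.

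*Step 4: the semigroup.* The space $A_n$ is spanned by the $\sigma_b$, $b\in\mathcal B^u_w(n\Lambda)$, for which $\operatorname{wt}b$ is a weight of $V_n$. For $\mathbf c=\nu^u_{\mathbf i}(b)$, formula (5.1) and $u\Lambda=\Lambda$ give $\operatorname{wt}b=n\Lambda-\sum_lc_l\alpha_{i_l}$. Hence
$$\Gamma(A)=\{(n,\mathbf c)\in\mathbb Z_{\ge0}\times\mathbb Z^{2r}\mid(n\Lambda,\mathbf c)\in C_{\nu_{\mathbf i}},\ c_2=c_4=\dots=c_{2r}=n\}.$$
This monoid is finitely generated and saturated, and Lemma 2.2 completes the proof. ∎

## Appendix A. Computations with string parametrizations

*Proof of Proposition 3.2.* Let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis of $\mathbb Z^m$. Define linear maps $\theta_k\colon P\to\mathbb Z^m$ by
$$\theta_k(\mu)=\sum_{l\le k}\langle s_{i_{l+1}}\cdots s_{i_k}\mu,h_{i_l}\rangle\mathbf e_l,$$
and put $\mathbf d_k=\theta_k(\varpi_{i_k})$ and $\mathbf d_0=0$. The vector $\mathbf d_k$ is the string parametrization of $b_{s_{i_1}\cdots s_{i_k}\varpi_{i_k}}$, so $\nu_{\mathbf i}(D_k)=\mathbf d_k$ by (3.2). The matrix $M_{\mathbf i}$ with rows $\mathbf d_1,\dots,\mathbf d_m$ is unitriangular.

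We have $\theta_k(\mu)=\theta_{k-1}(s_{i_k}\mu)+\langle\mu,h_{i_k}\rangle\mathbf e_k$. In particular, $\theta_{k-1}(\varpi_j)=\mathbf d_l$, where $l$ is the last position before $k$ with $i_l=j$, or $0$ if there is none. Write $k^-$ for this position when $j=i_k$.

The vector $\theta_{k-1}(\mu)$ depends only on the numbers $\langle\mu,h_j\rangle$. These numbers agree for $s_i\varpi_i$ and $-\varpi_i-\sum_{j\ne i}\mathsf c_{ji}\varpi_j$. Therefore
$$\mathbf e_k=\mathbf d_k+\mathbf d_{k^-}+\sum_{l<k<l^+}\mathsf c_{i_li_k}\mathbf d_l.$$
For unfrozen $k$, subtract this identity from the one for $k^+$. We get
$$\nu_{\mathbf i}(\widehat X_k)=\sum_l\eta_{kl}\mathbf d_l=\mathbf e_{k^+}-\mathbf e_k,$$
which is lexicographically negative. So a polynomial in the $\widehat X_k$ with nonzero constant term has $\nu_{\mathbf i}$-value $0$. Theorem 3.1 and (3.2) now give $\Phi_{\mathbf i}(b)=g_{\mathbf s_{\mathbf i}}(b)M_{\mathbf i}$. ∎

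Let $b_\infty$ be the highest element of the crystal $\mathcal B(\infty)$. For $\mathbf a\in\mathbb Z^m_{\ge0}$, put
$$E_k(\mathbf a)=\varepsilon_{i_k}(\tilde f_{i_{k+1}}^{a_{k+1}}\cdots\tilde f_{i_m}^{a_m}b_\infty).$$

**Lemma A.1.** *The function $E_k$ is the restriction of a tropical function of $a_{k+1},\dots,a_m$.*

*Proof.* Let $\mathcal B_i=\{(n)_i\mid n\in\mathbb Z\}$ be the elementary crystal. Here $\operatorname{wt}(n)_i=-n\alpha_i$, $\varepsilon_i((n)_i)=n$, $\tilde f_i(n)_i=(n+1)_i$, and $\varepsilon_j=\varphi_j=-\infty$ for $j\ne i$. By [Kas3, Theorem 2.2.1], there is a strict embedding
$$\mathcal B(\infty)\hookrightarrow\mathcal B(\infty)\otimes\mathcal B_{i_1}\otimes\dots\otimes\mathcal B_{i_m},\qquad b_\infty\mapsto b_\infty\otimes(0)_{i_1}\otimes\dots\otimes(0)_{i_m}.$$
We show by descending induction on $k$ that $\tilde f_{i_k}^{a_k}\cdots\tilde f_{i_m}^{a_m}b_\infty$ maps to
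$$\bigl(b_\infty\otimes(0)_{i_1}\otimes\dots\otimes(0)_{i_{k-1}}\bigr)\otimes\bigl((n_k)_{i_k}\otimes\dots\otimes(n_m)_{i_m}\bigr),$$
with each $n_l$ tropical in $a_k,\dots,a_m$. Before $\tilde f_{i_k}^{a_k}$ is applied, the element has this form with $n_k=0$. The first bracket has $\varphi_{i_k}=0$, and the second has $\varepsilon_{i_k}\ge0$. So $\tilde f_{i_k}^{a_k}$ acts on the second bracket. Rule (3.1) distributes it among the factors of color $i_k$ by tropical formulas, which completes the induction.

The same rule expresses each $\varphi_i$, and hence each $\varepsilon_i$, tropically in the $n_l$. ∎

*Proof of Proposition 5.1.* If $\tilde f_{i_{k+1}}^{a_{k+1}}\cdots\tilde f_{i_m}^{a_m}b_\mu\ne0$, then this element has $\varepsilon_{i_k}=E_k(\mathbf a)$ by [Kas1, Theorem 5]. It therefore has $\varphi_{i_k}=E_k(\mathbf a)+H_k(\mu,\mathbf a)$, with $H_k$ as in Section 6.

Let $\lambda\in P_+$ and $N\ge0$. By descending induction on $k$, a vector $\mathbf a\in\mathbb Z^m$ lies in $\Phi_{\mathbf i}(\mathcal B_w(\lambda+N\rho))$ if and only if
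$$E_k(\mathbf a)=0,\qquad0\le a_k\le H_k(\lambda+N\rho,\mathbf a)\qquad(1\le k\le m).\tag{A.1}$$
Write $\tilde f^{\mathbf a}=\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_m}^{a_m}$. For such $\mathbf a$, rule (3.1) gives
$$\tilde f^{\mathbf a}(b_\lambda\otimes b_{N\rho})=\tilde f^{\mathbf a'}b_\lambda\otimes\tilde f^{\mathbf a-\mathbf a'}b_{N\rho},$$
where
$$a'_k=\min\bigl\{a_k,\ [E_k(\mathbf a')+H_k(\lambda,\mathbf a')-E_k(\mathbf a-\mathbf a')]_+\bigr\}.$$
The right side involves $a'_l$ only for $l>k$. So $\mathbf a'$ is a tropical function of $(\lambda,\mathbf a)$, by Lemma A.1.

The second tensor factor is $b_{Nu\rho}$ exactly when its weight is $Nu\rho$, that is, when
$$\sum_k(a_k-a'_k)\alpha_{i_k}=N(\rho-u\rho).\tag{A.2}$$
Thus $\Sigma$ is defined by $\lambda\in P_+$, $N\ge0$, (A.1) and (A.2), and is conical. ∎
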